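\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\title{Modified Gravity on the Brane and Inhomogeneous Dust}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the exact $\mbox{AdS}_5$ solutions generated by conformal bulk fields of weight $-4$ need non-conformal matter on a brane with an arbitrary $f(R)$ Lagrangian. For dust we treat the Szekeres generalization of the Lema\^{\i}tre-Tolman-Bondi metrics, which in general has no Killing vectors. We prove that traceless brane matter is compatible with a non-constant $f$ in exactly two cases: the Friedmann-Robertson-Walker universes and the tilted Bianchi V universes of Farnsworth. In all other cases, adding comoving brane dust and a trace anomaly allows only a linear $f$, apart from the $R^2$ counterterm. Generalized dark radiation and polytropic dark energy behave differently and admit conformal brane matter for suitable $f$. For the polytropes the brane may even be empty, but $f$ is never rational unless it is constant.
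\end{abstract}

\section{Introduction}

In the Randall-Sundrum (RS) models \cite{RS1,RS2} our Universe is a 3-brane fixed by the $Z_2$ reflection of a 5-dimensional (5D) anti-de Sitter (AdS) orbifold. Exact solutions describing both the bulk and an evolving inhomogeneous brane are rare. Neves and Vaz obtained a large class by filling the bulk with fields whose stress tensor has conformal weight $-4$ \cite{RC2,RC3,RC4}. On the brane these fields produce inhomogeneous dust, generalized dark radiation or homogeneous polytropic dark energy.

Elizalde and Neves \cite{EN} added a function $f(R)$ of the induced curvature to the brane action and concluded that the three geometries then need non-conformal matter on the brane. Their calculation covers the polytropic case. Moreover, their boundary condition lacks the second derivatives of $f'(R)$, which belong to the equations of an $f(R)$ brane \cite{SV,BL}. Once these are restored, a homogeneous expansion can be accommodated by the known technique of reconstructing $f$ \cite{NOrec,DEGOS}. For inhomogeneous dust the question is harder. The solution contains free functions, $f$ is unknown, and conformal matter can absorb every component of the boundary condition except its trace.

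Several related results are known in four dimensions. Sussman and Jaime \cite{SJ} found inhomogeneous dust solutions for $f\propto\sqrt{R}$, but their metrics are not the dust metrics of general relativity. Capozziello, Mantica and Molinari \cite{CMM} showed that an $f(R)$ vacuum with divergence-free Weyl tensor and timelike $\nabla R$ is Friedmann-Robertson-Walker (FRW). There are also obstructions to Swiss cheese models and to homogeneous collapse \cite{CDGN,CGGS}, and a rigidity theorem for Kerr-Schild metrics in quadratic $f(R)$ gravity \cite{Al}. We know of no result which decides the problem when only the trace equation is available.

In this paper we solve it for every smooth $f$ and for the Szekeres dust metrics \cite{Sz}, which include all the spherical dust solutions of \cite{RC2}. We find that non-conformal brane matter is unavoidable except in two spatially homogeneous families, where it can be avoided. We also allow for brane dust and for the trace anomaly. The proof continues the boundary condition to a big bang in complex time and uses the monodromy around it. This use of monodromy is in the spirit of Ziglin's obstructions to integrability \cite{Zi}. Finally we return to dark energy and dark radiation, and determine what remains there of the conclusion of \cite{EN}.

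\section{5D equations and boundary conditions with modified gravity}

We take the action
\beq
\mathcal{S}=\int d^5x\sqrt{-\tilde g}\left(\frac{\tilde R}{2\kappa_5^2}-\Lambda_{\rm B}+\mathcal{L}_{\rm B}\right)
+\int d^4x\sqrt{-g}\,\big[f(R)-\lambda+\mathcal{L}_{\rm b}\big],
\eeq
completed by the Gibbons-Hawking term. Here $\lambda$ is the brane tension, $R$ is the scalar curvature of the induced metric $g$, and $f$ is smooth on the range of $R$. The solutions of \cite{RC2,RC3,RC4} have the form
\beq
d\tilde s_5^2=dy^2+\Omega^2(y)\,g_{ab}(x)dx^adx^b,\qquad \Omega(0)=1,\label{met5}
\eeq
with bulk stress tensor $\Omega^{-2}(T^\mu_\nu+U^\mu_\nu)$. Away from the brane the non-zero components of the Einstein tensor are
\[
\tilde G^a_b=\frac{G^a_b}{\Omega^2}+3\left(\frac{\Omega_{yy}}{\Omega}+\frac{\Omega_y^2}{\Omega^2}\right)\delta^a_b,\qquad
\tilde G^5_5=-\frac{R}{2\Omega^2}+6\frac{\Omega_y^2}{\Omega^2}.
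\]
With $l^2=-6/(\kappa_5^2\Lambda_{\rm B})$, the bulk equations are therefore solved by
\beq
G^a_b=\kappa_5^2T^a_b,\qquad 2T^5_5=T^a_a,\qquad
\Omega=\frac{e^{-|y|/l}+p_{\rm B}e^{|y|/l}}{1+p_{\rm B}},\label{bulk}
\eeq
where $p_{\rm B}$ is a constant, $2U^a_b=U^5_5\delta^a_b$ and $\kappa_5^2U^5_5=-24p_{\rm B}/[l(1+p_{\rm B})]^2$. Note that $g$ need not have any symmetry.

The extrinsic curvature of the brane is $\Omega_y(0^+)g_{ab}$. The Israel conditions then require the total surface stress to be $-\lambda_0g_{ab}$, with $\lambda_0=6(1-p_{\rm B})/[\kappa_5^2l(1+p_{\rm B})]$. This stress consists of the tension, the variation of $f$ and the tensor $\tau_{ab}$ of the brane matter. Defining
\beq
\varphi(R)=2\left[f(R)-\lambda+\lambda_0\right],\qquad F=\frac{d\varphi}{dR},
\eeq
we obtain
\beq
\tau_{ab}=FR_{ab}-\frac12\varphi\,g_{ab}+g_{ab}\Box F-\nabla_a\nabla_bF.\label{bc}
\eeq
The last two terms are those missing in \cite{EN}. With them $\tau_{ab}$ is conserved, as the Codazzi equation demands when $T^5_a=0$. A second RS1 brane obeys a condition of the same form. The trace of (\ref{bc}) is
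\beq
\mathcal{D}\varphi\equiv3\Box F+RF-2\varphi=\tau^a_a.\label{tr}
\eeq
Whenever $\mathcal{D}$ acts on another function of $R$, the letter $F$ will denote the derivative of that function.

By conformal brane matter we mean any matter with $\tau^a_a=0$. It can support a solution (\ref{met5}) precisely when $\mathcal{D}\varphi=0$, since (\ref{bc}) then defines a conserved traceless tensor. The trivial case $\varphi=0$ is the RS brane with tuned tension. Weyl-squared and Gauss-Bonnet terms in the brane action do not contribute to (\ref{tr}), so they may be included in all statements about conformal matter.

\section{Exact 5D dust solutions and the complex big bang}

Let the bulk fields generate dust and a cosmological constant, $G_{ab}=\rho u_au_b-\Lambda g_{ab}$, with $\rho$ finite and non-zero. We consider the Szekeres solutions \cite{Sz,PK}
\beq
ds_4^2=-dt^2+\frac{(Y'-YE'/E)^2}{\epsilon-k}dr^2+\frac{Y^2}{E^2}\left(dx_1^2+dx_2^2\right),\label{sz}
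\eeq
where dots and primes denote $\partial_t$ and $\partial_r$, $\epsilon=0,\pm1$, and
\[
E=e_1(x_1^2+x_2^2)+2e_2x_1+2e_3x_2+e_4,\qquad 4(e_1e_4-e_2^2-e_3^2)=\epsilon.
\]
The function $Y(t,r)$ obeys $2Y\ddot Y+\dot Y^2+k=\Lambda Y^2$, and
\beq
\dot Y^2=\frac{2M}{Y}-k+\frac{\Lambda}{3}Y^2,\qquad
\rho=\frac{2(M'-3ME'/E)}{Y^2(Y'-YE'/E)}.
\eeq
Here $M$, $k$ and the $e_i$ are smooth functions of $r$. The Weyl tensor is purely electric, with eigenvalues $(-2,1,1)(M/Y^3-\rho/6)$. The Lema\^{\i}tre-Tolman-Bondi (LTB) solutions of \cite{RC2} have $\epsilon=1$ and $E'=0$.

Since $\rho\neq0$, the points with $M\neq0$ are dense. There we rescale as in \cite{GW}, setting $2M=m^3$, $Y=ma$ and $k=m^2K$, and we define
\beq
e^\nu=\left|\frac{m}{E}\right|,\qquad \mu=\nu',\qquad D=\frac1\mu\partial_r,\qquad w=\frac{\epsilon}{m^2}-K,\qquad v=\frac3\rho.
\eeq
Then $\mu\neq0$, $w>0$, $R=3/v+4\Lambda$ and
\beq
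\dot a^2=\frac{P(a)}{a},\qquad P=1-Ka+\frac\Lambda3a^3,\qquad v=a^3+a^2Da.\label{av}
\eeq
The metric becomes
\[
ds_4^2=-dt^2+\frac{\mu^2v^2}{wa^4}dr^2+a^2e^{2\nu}(dx_1^2+dx_2^2),
\]
and its wave operator is
\begin{align}
\Box F={}&-\frac1v\partial_t(v\dot F)+\frac wvD\left(\frac{a^4DF}{v}\right)+\left(2w+\frac{Dw}{2}\right)\frac{a^4DF}{v^2}\nonumber\\
&+\frac{e^{-2\nu}}{\mu va^2}\sum_{i=1,2}\partial_i(\mu v\,\partial_iF).\label{box}
\end{align}

Two subfamilies will play a special role. If $a$ depends on $t$ alone and $K$ is constant, then $v=a^3$ and the metric is FRW. The other is
\beq
ds_4^2=-dt^2+\frac{(a+\beta\dot a)^2}{|K|}dr^2+a^2e^{2r}(dx_1^2+dx_2^2),\qquad a=a(t+\beta r),\label{farn}
\eeq
with constants $K<0$ and $\beta\neq0$. This is Farnsworth's tilted Bianchi V universe \cite{Fa,KE}. We call a solution (\ref{sz}) \emph{non-exceptional} if no open subset of it is isometric to a piece of one of these two.

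On the brane we allow any conformal matter, its trace anomaly \cite{Du,NOan}, and conserved dust comoving with $u^a$. The density of this dust is $b\rho$, where $b$ is an arbitrary smooth function constant along each worldline. Thus
\beq
\tau^a_a=-b\rho+c_1C^2+c_2\mathcal{G}+c_3\Box R,\label{anom}
\eeq
where the $c_i$ are constants. The squared Weyl tensor and the Gauss-Bonnet invariant are
\[
C^2=12\left(a^{-3}-v^{-1}\right)^2,\qquad \mathcal{G}=C^2-\frac43\left(\rho^2-\Lambda\rho-2\Lambda^2\right).
\]
Since $\mathcal{D}R^2=6\Box R$, the function $\psi=\varphi-c_3R^2/6+4c_2\Lambda^2/3$ satisfies
\beq
\mathcal{D}\psi=A_1\left(a^{-3}-v^{-1}\right)^2+A_2v^{-2}+jv^{-1},\label{main}
\eeq
with $A_1=12(c_1+c_2)$, $A_2=-12c_2$ and $j=4c_2\Lambda-3b$. We regard $\psi$ as a function of $v$, so that
\beq
F=-\frac{v^2}{3}\psi_v,\qquad \Box F=NF_{vv}+LF_v,\qquad N=\nabla_av\nabla^av,\qquad L=\Box v.\label{NL}
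\eeq
On each worldline (\ref{main}) is a linear third order equation for $\psi$. The problem is that one function has to solve all of these equations.

From now on we assume that the solution is non-exceptional. Then $\dot a$ cannot vanish on an open set, because this would give the Einstein static universe. We work near a point where $M\neq0$ and $\dot a\neq0$. The worldlines are labelled by $\xi=(r,x_1,x_2)$ in a small box $\Sigma$, which we shall shrink finitely many times.

Let $t_0(r)$ be the time at which $a$ takes a fixed real value $a_0$. Choose a path $\Gamma$ from $a_0$ to $0$ in the complex $a$ plane which avoids the zeros of $P$ and meets $0$ only at its end. It leads to a big bang at the possibly complex time
\beq
t_*(r)=t_0(r)+\int_\Gamma\frac{da}{\dot a}.
\eeq
Let us show that $\Gamma$ can be chosen so that $t_*$ is not constant. If $K$ and $t_*$ are both constant, the metric is FRW, which is excluded. So suppose that $K$ varies. Just before its end, let $\Gamma$ make a detour to a simple zero $a_1$ of $P$, circle it and return. This reverses $\dot a$ and adds to $t_*$ the period
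\[
\omega(K)=2\int_0^{a_1}\frac{da}{\dot a}.
\]
For large $|K|$ there is a zero $a_1\simeq1/K$, and the straight detour gives $\omega=\pm\pi K^{-3/2}[1+O(K^{-3})]$. Outside a finite set of values of $K$, the zeros of $P$ are simple and their number is constant. Moving $K$ in the complement of this set and dragging the detour along, we continue $\omega$ analytically to an interval of the actual values $K(r)$. The continuation is still non-constant, so $t_*$ and $t_*+\omega(K)$ cannot both be constant. After choosing the path and shrinking $\Sigma$ we therefore have
\beq
\beta\equiv-Dt_*\neq0\quad\mbox{on }\Sigma.
\eeq

Near the end of $\Gamma$ put $s=\sqrt a$, with the sign such that $\dot a=s^{-1}[1+O(s^2)]$. Then
\[
t-t_*=\int_0^a\frac{da}{\dot a}=\frac23s^3\left[1+O(s^2)\right],
\]
so $s$ is holomorphic in $(t-t_*)^{1/3}$ and $K$. We write
\beq
D=\beta\partial_t+\hat D,\label{split}
\eeq
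where $\hat D$ is taken at fixed $t-t_*$. The operator $\partial_t$ lowers the order in $s$ by at most three, while $\hat D$ and $\partial_i$ do not lower it. Differentiating the last integral gives $\hat Da=-\frac12(DK)\,\dot a\int_0^a\dot a^{-3}da=O(s^4)$. Hence
\beq
v=\beta a^2\dot a+a^3+O(s^8)=\beta s^3\left[1+O(s^2)\right].\label{vexp}
\eeq
It follows that $\zeta=v^{1/3}$ is a local coordinate, and that $a$, $N$ and $L$ are meromorphic in $\zeta$ on a disc common to all $\xi\in\Sigma$. We have $\dot v=3\beta/2+O(s^2)$. The spatial derivatives in $N$ and in (\ref{box}) contribute $O(s^2)$ to $N$ and to $vL$, so
\beq
N=-\frac94\beta^2+O(\zeta^2),\qquad vL=-\frac94\beta^2+O(\zeta^2).\label{lead}
\eeq
Consequently, if $F$ is a constant plus $v^ph(\zeta)$, with $p\neq0$, $h$ holomorphic and $h(0)\neq0$, then
\beq
\Box F=-\frac94\beta^2p^2h(0)\,v^{p-2}\left[1+O(\zeta)\right].\label{rule}
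\eeq
By (\ref{NL}) and (\ref{lead}), $v\mathcal{D}$ is a cubic polynomial in $v\partial_v$ with holomorphic coefficients and leading coefficient $-N\neq0$. Thus $\zeta=0$ is a regular singular point of (\ref{main}) on every worldline.

We have assumed $f$ to be only smooth, and known only on a small real interval, so we must justify using (\ref{main}) near $\zeta=0$. On each worldline $v$, $N$ and $L$ are analytic functions of $a$ along $\Gamma$, apart from poles. By (\ref{vexp}) and (\ref{lead}), none of $v$, $\partial v/\partial a$ and $N$ vanishes identically. Fix $\xi_0\in\Sigma$ and deform $\Gamma$ slightly to avoid their zeros on $\xi_0$, moving its initial point along the real axis if necessary. Stop the path at a small $a\neq0$. Its image is a compact path in the $v$ plane. By the implicit function theorem, after shrinking $\Sigma$, the functions $a$, $N$ and $L$ continue analytically in $v$ along this same path for all $\xi\in\Sigma$, with $N\neq0$. On $\xi_0$, equation (\ref{main}) is a regular linear equation with analytic coefficients. So $\psi$ is analytic and continues along the path. By the identity theorem, the continuation satisfies (\ref{main}) for every $\xi\in\Sigma$.

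\section{Inhomogeneous dust and modified gravity}

Let $\mathcal{H}$ be the complex vector space of germs $\chi(v)$, at the end of the path, which satisfy $\mathcal{D}\chi=0$ for all $\xi\in\Sigma$. Its dimension is at most three. Since the coefficients are single-valued in $\zeta$, continuation around $\zeta=0$ maps $\mathcal{H}$ to itself. We shall use the fact that solutions grow at most like a power at a regular singular point \cite{CL}. By variation of constants this remains true with a meromorphic source.

Suppose first that $\mathcal{H}\neq0$. The monodromy then has an eigenvector, which we can write as $\chi=v^\sigma h(\zeta)$, with $\sigma$ complex, $h$ holomorphic and $h(0)=1$. There are three possibilities.

If $\sigma\neq0,-1$, then $F$ is of order $v^{\sigma+1}$. By (\ref{rule}), $\Box F$ is exactly of order $v^{\sigma-1}$. It cannot be cancelled by $RF-2\chi=O(v^\sigma)$.

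If $\sigma=-1$, then $F=1/3+O(\zeta)$ and $RF-2\chi=-v^{-1}[1+O(\zeta)]$. By (\ref{rule}), the first non-constant term of $F$ must be linear in $v$. But $F=-v^2\chi_v/3$ has no linear term, because the derivative of a series in $v^{1/3}$ contains no $v^{-1}$.

Hence $\sigma=0$. Now $F=O(v\zeta)$ and $3\Box F=2+O(\zeta)$, so (\ref{rule}) gives $F=F_2v^2[1+O(\zeta)]$ and $\chi=1+O(v)$, with
\beq
-27\beta^2F_2=2.\label{case1}
\eeq
The number $F_2$ does not depend on the worldline. Therefore $\beta$ is constant on $\Sigma$.

Suppose next that $\mathcal{H}=0$. The source in (\ref{main}) is single-valued, so $\psi$ and its continuation around $\zeta=0$ differ by an element of $\mathcal{H}$. Thus $\psi$ is single-valued, and hence meromorphic in $\zeta$. Since $\mathcal{D}(R-2\Lambda)=-3/v$, we may subtract a multiple $b_0(R-2\Lambda)$ which removes the $v^{-1}$ term of $\psi$, at the price of replacing $j$ by $j+3b_0$. After this, $F$ has neither a constant term nor a term linear in $v$.

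If the source now vanishes identically, the subtracted function lies in $\mathcal{H}$. We then have
\beq
A_1=A_2=0,\qquad j=-3b_0,\qquad \psi=b_0(R-2\Lambda).\label{triv}
\eeq
Otherwise the source has a pole on some worldline, and $F=v^ph(\zeta)$ with $h(0)\neq0$ and $p\neq0,1$. Apart from a constant, $RF-2\psi$ is $O(v^{p-1})$, so the leading pole of $\mathcal{D}\psi$ comes from (\ref{rule}). If $A_1=0$, the source is of order $v^{-2}$ or $v^{-1}$, which would need $p=0$ or $p=1$. So $A_1\neq0$, and the source begins with $A_1\beta^4v^{-4}$. Then $F=F_{-2}v^{-2}[1+O(\zeta)]$, with
\beq
-27\beta^2F_{-2}=A_1\beta^4,\label{case2}
\eeq
and again $\beta$ is constant on $\Sigma$.

It remains to exclude (\ref{case1}) and (\ref{case2}), which we treat together as the cases $p=2$ and $p=-2$. Since $\beta$ is constant, $\mu=-t_*'/\beta$ depends on $r$ alone. Then $v=v(t,r)$ and the last term of (\ref{box}) drops out. Introduce $z=(v/\beta)^{1/3}$. From (\ref{av}) and (\ref{vexp}) we find
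\beq
\left(\frac{z^2}{a}\right)^3=1-Ka+\frac{2z^3}{\beta}+O(z^5),\qquad a=z^2+\frac K3z^4+O(z^5).\label{az}
\eeq
Using $\partial_t(a^2\dot a)=3/2-2Ka+\Lambda a^3$ we also get
\beq
X\equiv\frac{2\dot v}{3\beta}=1-\frac43Kz^2+\frac{2z^3}{\beta}-\frac49K^2z^4+O(z^5).
\eeq
Moreover $\beta^2a^4/v^2=z^2+\frac43Kz^4+O(z^5)$, so that
\beq
Z\equiv X\left(1-\frac{w\beta^2a^4}{v^2}\right)=1-\left(\frac43K+w\right)z^2+\frac{2z^3}{\beta}-\frac49K^2z^4+O(z^5).
\eeq
The radial terms of (\ref{box}) are smaller than the time term by a factor $z^2$. By (\ref{split}), replacing $D$ by $\beta\partial_t$ in the first of them, and omitting the second, causes errors smaller by a further factor $z^3$. Therefore
\beq
\Box F=-\frac94\beta^2\,\frac Xv\,\partial_v\left(Z\,vF_v\right)+O(v^{p-2}z^5),\label{boxz}
\eeq
where $\partial_v$ is taken along the worldline.

On the other hand, $\Box F$ is given by the equation which $F$ satisfies. For $p=2$ we have $3\Box F=2\chi-RF=2+O(z^3)$, a function of $v$ alone. For $p=-2$ the dominant source is $A_1\beta^4v^{-4}(z^2/a)^6(1-a^3/v)^2$. The term $2\psi-RF$ depends on $v$ alone and is of relative order $z^3$, and the other sources are of relative order $z^6$. With (\ref{az}), both cases take the form
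\beq
\Box F=\mbox{const}\cdot v^{p-2}\left[1+\delta\left(-2Kz^2+\frac13K^2z^4\right)+d_3z^3+d_4z^4+O(z^5)\right],\label{src}
\eeq
where $\delta=0$ for $p=2$ and $\delta=1$ for $p=-2$. The coefficients $d_3$ and $d_4$ do not depend on $\xi$.

Write $vF_v=\mbox{const}\cdot v^p(1+g_1z+g_2z^2+\cdots)$. The $g_n$ are also independent of $\xi$. We equate (\ref{boxz}) and (\ref{src}), and use $\partial_v(v^pz^n)=(p+n/3)v^{p-1}z^n$ together with
\[
X^{-1}=1+\frac43Kz^2-\frac{2z^3}{\beta}+\frac{20}{9}K^2z^4+O(z^5).
\]
The order $z$ gives $g_1=0$. The orders $z^2$ and $z^4$ give
\begin{align}
\left(1+\frac{2}{3p}\right)\left(g_2-\frac43K-w\right)&=\left(\frac43-2\delta\right)K,\label{o2}\\
\left(1+\frac{4}{3p}\right)\left[g_4-g_2\left(\frac43K+w\right)-\frac49K^2\right]&=d_4+\left(\frac{20}{9}-\frac73\delta\right)K^2.\label{o4}
\end{align}
According to (\ref{o2}), $\frac43K+w$ equals $g_2-K$ for $p=2$ and $g_2+K$ for $p=-2$. Then (\ref{o4}) becomes
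\beq
\frac{16}{9}K^2-g_2K=\mbox{const}\quad(p=2),\qquad \frac19K^2+g_2K=\mbox{const}\quad(p=-2).
\eeq
In either case the continuous function $K$ takes at most two values, so it is constant. By (\ref{o2}), $w$ is constant too, and so is $\epsilon/m^2=w+K$.

Since $\mu$ depends on $r$ alone, $E=e(r)E_0(x_1,x_2)$. If $\epsilon\neq0$, the normalization of $E$ makes $e$ constant. Then $m'/m=\mu\neq0$, contradicting the constancy of $\epsilon/m^2$. Hence $\epsilon=0$, $K=-w<0$, and $(dx_1^2+dx_2^2)/E_0^2$ is flat. Choose $\ln|m/e|$ as the radial coordinate, so that $\mu=1$ and $t_*=-\beta r+\mbox{const}$. As $K$ is constant, $t_*$ differs from the real function $t_0$ by a constant. Thus $\beta$ is real and $a=a(t+\beta r)$. The metric is (\ref{farn}), contrary to our assumption.

Only (\ref{triv}) is left. Continued back to real $v$, it gives $c_1=c_2=0$, $b=b_0$ and $\psi=b_0(R-2\Lambda)$ on an open subset of the spacetime. The argument can be started inside any open set. So $db=0$ and $\psi=b(R-2\Lambda)$ hold on a dense set, and by continuity everywhere. We have proved the following.

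\medskip
\noindent\emph{Let the brane metric be a non-exceptional Szekeres solution (\ref{sz}) on a connected region, with any $\Lambda$, and let $f$ be smooth. If the boundary condition (\ref{bc}) holds with matter of trace (\ref{anom}), then $c_1=c_2=0$, $b$ is constant, and on the range of $R$}
\beq
\varphi=b(R-2\Lambda)+\frac{c_3}{6}R^2.\label{result}
\eeq
\emph{In particular, if the brane matter is conformal, then $f$ equals the constant $\lambda-\lambda_0$.}
\medskip

The metric (\ref{farn}) has no spherical symmetry, and the proof produced it only for $\epsilon=0$. For the LTB solutions of \cite{RC2} the only exception is therefore FRW.

The result is sharp. Conversely, (\ref{result}) solves (\ref{tr}) and (\ref{anom}) on every dust metric when $c_1=c_2=0$ and $b$ is constant. In the two exceptional families $a$, $v$, $N$ and $L$ depend on the single variable $t$ or $t+\beta r$. Wherever $\dot v\neq0$ and $N\neq0$, the condition $\mathcal{D}\varphi=0$ is then one regular third order equation, so a 3-dimensional space of functions $\varphi$ is compatible with conformal matter. For the Einstein static universe this condition only fixes the tension.

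In the Farnsworth case the conformal matter cannot be dispensed with. If $\tau_{ab}=0$, contracting (\ref{bc}) with $\nabla^bF$ shows that $\rho F\dot Fu_a$ is parallel to $\nabla_av$, because $\nabla_bF\nabla^bF$ is a function of $v$. For $\beta\neq0$ the gradient of $v$ is not parallel to $u_a$. So $F$ is constant, and (\ref{bc}) then gives $\varphi=0$.

\section{Dark energy, dark radiation and modified gravity}

We now turn to the other two families, absorbing $\kappa_5^2$ in the densities. The polytropic solutions \cite{RC3} are FRW metrics with scale factor $S$, $H=\dot S/S$, and
\beq
\rho_{\rm P}^{1-\alpha}=\eta+\frac{\mathcal{A}}{S^{3-3\alpha}},\qquad
H^2=\frac{\rho_{\rm P}+\Lambda}{3}-\frac{k}{S^2},\qquad
R=\rho_{\rm P}+3\eta\rho_{\rm P}^\alpha+4\Lambda,
\eeq
where $\alpha\neq1$. We take $\mathcal{A}\neq0$ and $S$ non-constant, so that $\rho_{\rm P}$ and $R$ vary. From (\ref{bc}),
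\beq
\tau^t_t-\tau^r_r=\ddot F-H\dot F+2\left(\dot H-\frac{k}{S^2}\right)F.\label{frw}
\eeq
Only the last term appears in \cite{EN}. This led to the statement that a non-constant $f$ on an empty brane forces $\rho_{\rm P}$ to be constant.

The full equation behaves differently, as one expects from reconstruction \cite{NOrec}. On an interval with $\dot R\neq0$, the solutions of $\mathcal{D}\varphi=0$ form a 3-dimensional space. For each of them $\tau_{ab}$ is conserved, traceless and isotropic, so it is radiation with density $\mathcal{C}/S^4$. The constant $\mathcal{C}$ is linear in $\varphi$, and vanishes on a subspace of dimension at least two. The dimension is exactly two, since (\ref{frw}) is of second order and $F$ determines $\varphi$ through (\ref{tr}). Thus every polytropic solution exists locally on an empty brane with non-constant $f$. For example, when $\eta=\Lambda=k=0$ we have $R=4/(3t^2)$ and
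\beq
\mathcal{D}R^n=-\frac12(3n-4)(6n^2-7n-1)R^n.\label{pow}
\eeq
The root $n=4/3$ needs radiation. The roots $n=(7\pm\sqrt{73})/12$, known from \cite{DEGOS}, also annihilate (\ref{frw}) and need no brane matter.

Nevertheless, no non-zero solution of $\mathcal{D}\varphi=0$ is a rational function. For rational $\varphi$ the equation is an analytic identity in $S$, which we may continue to complex values.

If $\alpha<1$ or $\eta=0$, let $S\to0$. Then $R\simeq3H^2\simeq\rho_{\rm P}\propto S^{-3}$, and the same asymptotic forms hold for the derivatives. If $\varphi$ behaves as $R^n$ at large $R$, the leading term of $\mathcal{D}\varphi$ is given by (\ref{pow}). It cannot vanish for integer $n$.

If $\alpha>1$ and $\eta\neq0$, approach a simple complex zero of $x=\rho_{\rm P}^{1-\alpha}$. There $R\propto x^{-\alpha/(\alpha-1)}$ and $H\propto x^{-1/(2\alpha-2)}$ to leading order. Suppose that $F$ is not constant, and let $R^n$, with $n\neq0$ an integer, be its leading non-constant term at large $R$. From $\Box F=-S^{-2}H\partial_S(S^4H\partial_SF)$ we obtain
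\beq
\Box F\simeq\mbox{const}\cdot n\left(n+1-\frac{1}{2\alpha}\right)R^{\,n+2-1/\alpha},
\eeq
with a non-zero constant. The coefficient does not vanish and the exponent is not an integer, so the rational function $RF-2\varphi$ cannot cancel this term. If $F$ is constant, then $\mathcal{D}\varphi=-FR-2\varphi(0)$, which forces $\varphi=0$.

The conclusion of \cite{EN} for polytropes therefore holds for every non-constant rational $f$ and any tension. This includes the model $f=-f_1/R+f_2R^2$ of \cite{NO1}, which was their example.

Finally, the generalized dark radiation solutions \cite{RC2} have the LTB form with $\dot Y^2=V(Y)-k(r)$. Their curvature is
\[
R=4\Lambda+2(1+\eta_{\rm d})\,Q\,Y^{2\eta_{\rm d}-2},
\]
where $Q\neq0$ is the tidal charge and $\eta_{\rm d}$ fixes the equation of state. For any function $F(Y)$,
\beq
\Box F=Y^{-2}\partial_Y\left[Y^2(1-V)\partial_YF\right].
\eeq
If $\eta_{\rm d}\neq\pm1$, the condition $\mathcal{D}\varphi=0$ is again a single third order equation. Away from the horizons $V=1$ it has a 3-dimensional space of solutions. If $\eta_{\rm d}=\pm1$, then $R$ is constant and the condition reduces to $RF=2\varphi$, which is met for every $f$ by one value of the tension.

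\section{Conclusions}

We have studied which brane matter is needed to support the exact 5D solutions with conformal bulk fields when the brane carries an $f(R)$ action. For the dust metrics (\ref{sz}) the classification is complete. With non-constant $f$, an empty brane is possible only for FRW, and conformal matter is sufficient only for FRW and for the Farnsworth universes. For all other solutions the $C^2$ and Gauss-Bonnet anomalies cannot be balanced by any $f$, and comoving brane dust only permits the Einstein term. No symmetry, analyticity of $f$ or real singularity had to be assumed. The same statement holds in 4D gravity, where it says that a non-exceptional Szekeres metric of general relativity solves no non-linear $f(R)$ theory with comoving dust and traceless sources.

For the polytropic solutions the need for non-conformal matter depends on $f$. It holds for all non-constant rational functions and fails on a 3-dimensional space of others. It also fails for dark radiation with suitable $f$.

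We have not treated the second Szekeres family, of Kantowski-Sachs type, or rotating dust. Our existence statements are local, and outside the FRW case they provide a conserved traceless tensor without a specific field model. The stability of the solutions has not been examined.

\end{document}
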